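# Endpoint bounds for commutators: all homogeneous multipliers, and the optimal Orlicz bound for each symbol

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a bounded Fourier multiplier that is homogeneous of degree zero for isotropic or anisotropic dilations. No regularity is assumed. We show that a restricted weak-type Orlicz bound for an iterated commutator $T_b^k$ forces $b\in\mathrm{BMO}$ if and only if the multiplier is not constant along any direction. For non-degenerate Calderón–Zygmund operators we also find the best endpoint estimate for each individual symbol. The necessity half of this result extends to rough kernels and to kernels that are singular measures. In particular, we answer a question of Caldarelli and Rivera-Ríos.

## 1. Introduction

### 1.1. Setting

Fix $1=a_1\le\dots\le a_n$ and put
$$\delta_tx=(t^{a_1}x_1,\dots,t^{a_n}x_n),\qquad d=\sum a_i,\qquad \rho(x)=\max_i|x_i|^{1/a_i}.$$
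A *cube* is a ball $x+\delta_rQ_0$ of the metric $\rho(x-y)$, where $Q_0=(-1,1)^n$. The classical case is $a_1=\dots=a_n=1$. Let $b_Q$ be the mean of $b$ on $Q$, and set
$$N_b(p)=\sup_Q\Big(\frac1{|Q|}\int_Q|b-b_Q|^p\Big)^{1/p},\qquad \|b\|_{\mathrm{BMO}}=N_b(1).$$

A symbol is any Borel function $b:\mathbb R^n\to\mathbb C$. A bounded function $f$ with bounded support is *admissible* if $b$ is bounded on $\{f\neq0\}$. A set $E$ is admissible if $1_E$ is. For admissible $f$, the iterated commutator is
$$T_b^kf=\sum_{l=0}^k(-1)^l\binom kl b^{k-l}\,T(b^lf).$$
It does not change if a constant is added to $b$.

A *gauge* is a nondecreasing $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0+)=0$. We study the following estimate, with a constant $B>0$:
$$|\{|T_b^k1_E|>\lambda\}|\le\Phi(B/\lambda)\,|E|\qquad\text{for all }\lambda>0\text{ and all admissible }E.\tag{W}$$
It follows from an $L^p$ bound, from a weak $L^p$ bound, or from a modular $L(\log L)^\alpha$ bound.

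Hytönen [Hy] introduced the following class of *non-degenerate kernels*.

**Class (I).** All $a_i=1$, and $Tf(x)=\int K(x,y)f(y)\,dy$ off the support of $f$, where one of the following holds.

* $K(x,y)=\Omega\big(\frac{x-y}{|x-y|}\big)|x-y|^{-n}$ with $0\ne\Omega\in L^1(S^{n-1})$.
* $|K(x,y)|\le C|x-y|^{-n}$, and for $|x-x'|<|x-y|/2$,
$$|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\varpi\Big(\frac{|x-x'|}{|x-y|}\Big)|x-y|^{-n},$$
where $\varpi$ is increasing and $\varpi(0+)=0$. Moreover, for all $y$ and $r>0$ there is an $x$ with $|x-y|\ge r$ and $|K(x,y)|\ge cr^{-n}$.

For this class we use (W) only at points outside $\overline E$, so $T$ need not be bounded. A *standard Calderón–Zygmund operator* is an $L^2$-bounded operator whose kernel satisfies the size and smoothness bounds above with $\varpi(t)=Ct^\gamma$, $\gamma>0$.

### 1.2. The best previous results

Pérez [P] proved the modular $L(\log L)^k$ estimate for $b\in\mathrm{BMO}$. Accomazzo [A] proved the converse for the Hilbert transform. For $k=1$ she also proved it for Lipschitz, a.e. nonzero $\Omega$, assuming the same estimate for the adjoint. For these kernels she showed that weak type $(1,1)$ of $[b,T]$ forces $b\in L^\infty$.

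Guo, Lian and Wu [GLW] removed the assumption on the adjoint. The strongest endpoint result I know is that of Wen and Wu [WW]. It gives $b\in\mathrm{BMO}$ for class (I), complex $b$, $k=1$ and $\Phi(t)=t\log(e+t)$, and it allows an $A_1$ weight.

Under an $L^p$ hypothesis, the necessity of BMO is known for class (I), all $k$ and complex $b$. This is due to J. Li and K. Li [LL], following [CRW, U, LOR, Hy]. For $k=1$ it is also known for Hilbert transforms along monomial curves. This is due to K. Li and Zeng [LZ], following [O, LMO].

Pérez and Trujillo-González [PT] proved the better $L(\log L)^{k/r}$ estimate when $b\in\mathrm{Osc}_{\exp L^r}$, that is, when $\sup_Q\|b-b_Q\|_{\exp L^r(Q,dx/|Q|)}<\infty$. Caldarelli and Rivera-Ríos [CR] asked whether this condition is necessary, at least in the unweighted case.

### 1.3. New results

A *homogeneous multiplier* is an operator $T=m(D)$ with $m\in L^\infty(\mathbb R^n)$ and $m\circ\delta_t=m$ for all $t>0$. Its kernel $K=\check m$ is in general only a distribution. We call $T$ *degenerate* if there is an $e\ne0$ with $m(\cdot+se)=m$ for all $s\in\mathbb R$.

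**Theorem A.** *Let $T$ be a homogeneous multiplier, $k\ge1$, and $\Phi$ any gauge.*

1. *If $T$ is not degenerate, then (W) implies $b\in\mathrm{BMO}$ and $\|b\|_{\mathrm{BMO}}^k\le C(T,k,\Phi)\,B$.*
2. *If $T$ is degenerate, there is a linear function $b\notin\mathrm{BMO}$ with $T_b^k=0$.*

This classifies the translation- and dilation-invariant bounded operators on $L^2$ whose commutators detect BMO. It applies, for example, to the indicator of any measurable cone that is not a.e. a cylinder. It also applies to Hilbert transforms along monomial curves, where the case $k=1$, $\Phi(t)=t^p$ is the theorem of [LZ].

The second theorem covers class (I) and the following class, which includes those curves.

**Class (II).** $T$ is a non-degenerate homogeneous multiplier whose kernel is a complex Radon measure on $\mathbb R^n\setminus\{0\}$.

For a nondecreasing $\varphi:[0,\infty)\to[1,\infty)$, put
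$$[b]_\varphi=\sup_{p\ge1}\frac{N_b(p)^k}{\varphi(e^p)}.$$

**Theorem B.** *Let $k\ge1$. The constants $C$ below depend only on $T$, $k$ and $\Phi$.*

1. *If $T$ is in class (I) and $\Phi$ is any gauge, then (W) implies $\|b\|_{\mathrm{BMO}}^k\le CB$.*
2. *If $T$ is in class (I) or (II) and $\Phi(t)=t\varphi(t)$, then (W) implies $[b]_\varphi\le CB$.*
3. *Conversely, let all $a_i=1$, let $T$ be a standard Calderón–Zygmund operator, and let $\Phi(t)=t\varphi(t)$. If $[b]_\varphi<\infty$, then*
$$|\{|T_b^kf|>\lambda\}|\le\int\Phi\big(C[b]_\varphi|f|/\lambda\big)\qquad(f\in L^\infty_c,\ \lambda>0).$$

**Corollary C.** *Let $T$ be a standard Calderón–Zygmund operator in class (I).*

1. *For $1\le r<\infty$, $T_b^k$ satisfies the modular $L(\log L)^{k/r}$ estimate if and only if $b\in\mathrm{Osc}_{\exp L^r}$.*
2. *$T_b^k$ is of weak type $(1,1)$ if and only if $b\in L^\infty$.*
3. *For each $b\in\mathrm{BMO}$, the smallest gauge $t\varphi(t)$ for which the modular estimate holds is, up to constants,*
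$$t\,\big(1+N_b(\log(e+t))\big)^k.$$

*The "only if" statements hold for every $T$ in class (I) or (II).*

The corollary follows from Theorem B, the doubling property of $N_b$ in Lemma 1, and the standard equivalence $\|g\|_{\exp L^r}\simeq\sup_{p\geq1}p^{-1/r}\|g\|_p$ on probability spaces. Part 1 answers the unweighted question of [CR]. The BMO and $L^\infty$ theorems of [A] are the two ends of this scale.

Theorems A and B(1) also hold with $A_\infty$ weights (Section 7), so they contain the result of [WW] quoted above. The constant in Theorem A comes from compactness and is not explicit. I do not claim B(2) for kernels that are not measures, or B(3) for rough kernels.

Multiplying $b$ by $B^{-1/k}$, we always reduce (W) to $B=1$. Constants never depend on $b$.

## 2. Local oscillations

For $0<\tau<1$ put
$$\omega(b;Q,\tau)=\inf\big\{\lambda\ge0:\ |\{x\in Q:|b-c|>\lambda\}|\le\tau|Q|\text{ for some }c\in\mathbb C\big\}.$$
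This number is finite. Let $\omega_b(\tau)=\sup_Q\omega(b;Q,\tau)$. The next lemma is the John–Strömberg argument [S], with the dependence on $\tau$ recorded.

**Lemma 1.** *There is a $p_0=p_0(n,d)\geq 1$ such that $N_b(2p)\le20\,\omega_b(e^{-p})$ for $p\ge p_0$. Moreover, $N_b(2p)\le CN_b(p)$ for all $p\ge1$.*

*Proof.* Let $D=2^{n+d}$ and $p_0=2\log(2D^2)$. Fix a cube $Q$. Its boxes of generation $g\geq0$ are obtained by cutting the $i$-th side into $2^{\lfloor ga_i\rfloor}$ equal parts. These partitions are nested. The parent of a box $R$ has measure at most $D|R|$, and $R$ lies, up to a null set, in a cube of measure at most $D|R|$.

Let $\tau=e^{-p}$ and $\lambda>\omega_b(\tau)$. For each box $R$ there is a $c_R$ such that $E_R=\{x\in R:|b-c_R|>\lambda\}$ satisfies
$$|E_R|\le D\tau|R|<|R|/(2D).$$
Select the maximal boxes $R'\subset R$ with $|E_R\cap R'|>|R'|/(2D)$. They cover almost all of $E_R$, and
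$$\sum|R'|\le2D^2\tau|R|\le e^{-p/2}|R|.$$
By maximality, $|E_R\cap R'|\le|R'|/2$. So some point of $R'$ lies outside $E_R\cup E_{R'}$, and $|c_R-c_{R'}|\le2\lambda$.

Iterating from $R=Q$ gives
$$|\{x\in Q:|b-c_Q|>2j\lambda\}|\le e^{-jp/2}|Q|\qquad(j\ge0).$$
Hence the normalized $L^{2p}(Q)$ norm of $b-c_Q$ is at most $2\lambda\sum_{j\ge0}e^{-j/4}\le10\lambda$. This proves the first claim.

By Chebyshev's inequality, $\omega_b(e^{-p})\le eN_b(p)$ and $\omega_b(e^{-p_0})\le e^{p_0}N_b(1)$. These give the second claim for $p\ge p_0$ and for $p<p_0$, respectively. ∎

We write $\tau_0=e^{-p_0}$.

## 3. Proof of Theorem A

Let $\Sigma=\operatorname{supp}K$ and $P=\operatorname{diag}(a_1,\dots,a_n)$. Since $K\circ\delta_t=t^{-d}K$, the set $\Sigma$ is $\delta_t$-invariant and
$$(Px\cdot\nabla+d)K=0.\tag{1}$$

Suppose that $m$ is invariant along $e$. Then $(e\cdot x)K=0$, so $b(x)=e\cdot x$ satisfies $T(bf)=bTf$ for $f\in L^\infty_c$. Thus $T_b^k=0$, although $b\notin\mathrm{BMO}$. This proves part 2, and it shows that $\Sigma\subset e^\perp$.

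Conversely, suppose that $\Sigma\subset e^\perp$. Since $K$ has finite order, $(e\cdot x)^LK=0$ for some $L$, so $\partial_e^Lm=0$. Every mollification of $m$ is then a bounded polynomial on each line parallel to $e$. Hence $m$ is invariant along $e$. Therefore
$$T\text{ is non-degenerate}\iff\Sigma\text{ spans }\mathbb R^n\iff P\Sigma\text{ spans }\mathbb R^n.\tag{2}$$

For part 1, we first show that bounded functions which almost commute with $T$ are almost constant. We then reduce the theorem to that statement.

### 3.1. Rigidity

The frequency localization below is in the spirit of Tartar's H-measures [T].

**Proposition 2.** *Let $T$ be a non-degenerate homogeneous multiplier. Let $(u_j)$ be bounded in $L^\infty$, and suppose that $[u_j,T]f\to0$ locally in measure for every $f\in C_c^\infty$. Then a subsequence of $(u_j)$ converges in $L^2_{\rm loc}$ to a constant.*

*Proof.* Since $[u_j,T]f$ is bounded in $L^2$, it tends to $0$ in $L^{4/3}_{\rm loc}$. Pass to a subsequence with $u_j\to u$ weak-$*$ in $L^\infty$. Then $[u_j,T]f\to[u,T]f$ weakly in $L^2$, so $[u,T]=0$.

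*The limit is constant.* Since $T$ commutes with translations, it commutes with every mollification $\tilde u$ of $u$. Thus, for each $x$, the smooth function $v\mapsto\tilde u(x)-\tilde u(x-v)$ multiplies $K$ to zero, and so it vanishes on $\Sigma$. Replace $v\in\Sigma$ by $\delta_tv$ and differentiate at $t=1$. This gives $Pv\cdot\nabla\tilde u=0$. By (2), $\tilde u$ is constant, and hence so is $u$. Subtracting it, we may assume that $u_j\to0$ weak-$*$.

*The convergence is strong.* Fix $x_0\in\mathbb R^n$ and $\xi_0\ne0$. By (2), there is a $v\in\Sigma$ with $Pv\cdot\xi_0\ne0$.

If a differential operator with smooth coefficients annihilates a distribution, then the wave front set of the distribution lies in the characteristic set of the operator [Hö, Theorem 8.3.1]. So (1) gives $(v,\xi_0)\notin WF(K)$. Hence there are $\varepsilon>0$, an open cone $\Gamma\ni\xi_0$, and $\phi\in C_c^\infty$ with $\phi=1$ on $\{|x-v|<2\varepsilon\}$, such that $\widehat{\phi K}$ decreases rapidly in $\Gamma$. The function $\widehat{\phi K}$ is a multiple of $\hat\phi*m$ and so is bounded. Thus $T_0h=(\phi K)*h$ is bounded on $L^2$.

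Since $v\in\Sigma$, there is an $f\in C_c^\infty$, supported in $\{|y-(x_0-v)|<\varepsilon\}$, with $Tf(x_0)\ne0$. The function $Tf$ is smooth, so it has no zero in some open neighbourhood $U\subset\{|x-x_0|<\varepsilon\}$ of $x_0$. On $U$ we have $T(fu_j)=T_0(fu_j)$. For $\psi\in C_c^\infty(U)$, put $g=\psi/Tf\in C_c^\infty(U)$. Then
$$\psi u_j=g\,T_0(fu_j)+g\,[u_j,T]f.\tag{3}$$

Let $\chi$ be smooth on $\mathbb R^n\setminus\{0\}$, homogeneous of degree $0$ for the ordinary dilations, and supported in $\Gamma$. The operator
$$\chi(D)\,g\,T_0=[\chi(D),g]\,T_0+g\,\chi(D)T_0$$
is compact on $L^2$. Indeed, the commutator of a smooth homogeneous singular integral with a $C_c^\infty$ function is compact [U]. The last term is Hilbert–Schmidt, because $g$ and $\chi\widehat{\phi K}$ belong to $L^2$.

Now $fu_j\to0$ weakly in $L^2$, and $\chi(D)$ is bounded on $L^{4/3}$. So (3) gives
$$|\langle\chi(D)(\psi u_j),\psi u_j\rangle|\le\|\chi(D)gT_0(fu_j)\|_2\|\psi u_j\|_2+C\|g[u_j,T]f\|_{4/3}\|\psi u_j\|_4\to0.$$

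Keep $x_0$ fixed and cover the unit sphere by finitely many such cones $\Gamma$. Take a subordinate partition of unity $\sum\chi=1$, and take $\psi$ supported in the intersection of the corresponding sets $U$. Summing over $\chi$ gives $\|\psi u_j\|_2\to0$. Since $x_0$ was arbitrary, $u_j\to0$ in $L^2_{\rm loc}$. ∎

### 3.2. From sets to functions

The next lemma is a form of the classical bounded multiplier principle in $L^0$.

**Lemma 3.** *If (W) holds and $f$ is admissible with $|f|\le1$, then*
$$|\{|T_b^kf|>\lambda\}|\le C\,\Phi(16B/\lambda)\,|\{f\ne0\}|$$
*with an absolute constant $C$.*

*Proof.* First let $f=\sum\alpha_i1_{E_i}$ be a finite sum, with disjoint $E_i$ and real $0<|\alpha_i|\le\frac12$. Take independent random signs $\epsilon_i$ with $\mathbb E\epsilon_i=\alpha_i$, and put $X=\sum\epsilon_iT_b^k1_{E_i}(x)$. Then $\mathbb EX=T_b^kf(x)$.

The variables $\epsilon_i-\alpha_i$ are centred, bounded by $2$, and have variance at least $\frac34$. Expanding the fourth moment gives $\mathbb E|X|^4\le C(\mathbb E|X|^2)^2$. By the Paley–Zygmund inequality,
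$$\mathbb P\big(|X|\ge\tfrac12|T_b^kf(x)|\big)\ge c.$$
Each realization of $X$ has the form $T_b^k1_{E_+}-T_b^k1_{E_-}$ with $E_\pm\subset\{f\ne0\}$. Fubini's theorem and (W) therefore give
$$c\,|\{|T_b^kf|>\lambda\}|\le2\Phi(4B/\lambda)|\{f\ne0\}|.$$

This extends to all real admissible $f$ with $|f|\le\frac12$. To see this, approximate $f$ uniformly by simple functions vanishing where $f$ does. By the $L^2$-boundedness of $T$, the commutators converge a.e. along a subsequence, and Fatou's lemma applies. For complex $f$, apply the result to $\frac12\operatorname{Re}f$ and $\frac12\operatorname{Im}f$. ∎

### 3.3. Proof of part 1

By Lemma 1, it suffices to bound $\omega_b(\tau_0)$ uniformly over all $b$ that satisfy (W) with $B=1$. Suppose that this is impossible.

Condition (W) is invariant under translations and under $\delta_t$. So there are such symbols $b_j$ with $\omega(b_j;Q_0,\tau_0)\to\infty$. Divide $b_j$ by this number and subtract a suitable constant. Then $b_j$ satisfies (W) with constants $B_j\to0$, and
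$$|\{x\in Q_0:|b_j|>2\}|\le\tau_0|Q_0|,\qquad|\{x\in Q_0:|b_j-c|>\tfrac12\}|>\tau_0|Q_0|\quad\text{for all }c\in\mathbb C.\tag{4}$$

Call a sequence $(f_j)$ *tame* if it is uniformly bounded and supported in a fixed cube. Below, convergence of functions means local convergence in measure. By Lemma 3,
$$T_{b_j}^kf_j\to0\quad\text{whenever $(f_j)$ is tame and each $f_j$ is admissible for $b_j$.}\tag{5}$$

**Step 1: separated level sets do not interact.** Fix $c\in\mathbb C$ and $0<r<R$. Put $F_j=\{|b_j-c|\le r\}$ and $G_j=\{|b_j-c|\ge R\}$. We claim that for every tame sequence,
$$1_{G_j}T(1_{F_j}f_j)\to0,\qquad1_{F_j}T(1_{G_j}f_j)\to0.\tag{6}$$

We may take $c=0$. We may also assume that $f_j$ is admissible, by multiplying it by $1_{\{|b_j|\le M_j\}}$ with $M_j$ so large that the change tends to $0$ in $L^2$. Put
$$S_{j,l}f=1_{G_j}b_j^{-l}\,T(b_j^l1_{F_j}f).$$
Then $\|S_{j,l}\|_{L^2\to L^2}\le\|T\|(r/R)^l$. The identity $(1-z)^k\sum_l\binom{l+k-1}{l}z^l=1$ gives
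$$S_{j,0}=\sum_{l\ge0}\binom{l+k-1}{l}\sum_{i=0}^k(-1)^i\binom kiS_{j,l+i}.$$
The series converges in operator norm, uniformly in $j$. The inner sum, applied to $f_j$, equals
$$1_{G_j}b_j^{-k-l}\,T_{b_j}^k(b_j^l1_{F_j}f_j).$$
By (5), this tends to $0$ for each fixed $l$. Hence $S_{j,0}f_j\to0$, which is the first limit in (6).

For the second limit, repeat the argument with $S_{j,l}f=1_{F_j}b_j^lT(b_j^{-l}1_{G_j}f)$. The inner sum now gives $(-1)^k1_{F_j}b_j^lT_{b_j}^k(b_j^{-k-l}1_{G_j}f_j)$, and (5) applies again.

**Step 2: reduction to first order.** Put $u_j=\min(|b_j-c|,4)$. We claim that $[u_j,T]f\to0$ for every $f\in C_c^\infty$. The argument is that of Kasparov's lemma [HR, Chapter 5].

Let $L$ be a large integer and $\eta=4/L$. For $0\le l\le L$, let $A_{j,l}=\{l\eta\le u_j<(l+1)\eta\}$, and put $v_j=\sum_ll\eta1_{A_{j,l}}$. Then $\|[u_j-v_j,T]\|\le2\eta\|T\|$, and
$$[v_j,T]=\eta\sum_{l,l'}(l-l')\,1_{A_{j,l}}T1_{A_{j,l'}}.$$
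By orthogonality, the terms with $l-l'=1$ add up to an operator of norm at most $\eta\|T\|$. The same holds for $l-l'=-1$. Each of the finitely many terms with $|l-l'|\ge2$, applied to $f$, tends to $0$ by (6).

Thus $[u_j,T]f$ is the sum of a sequence tending to $0$ and a sequence of $L^2$ norm at most $4\eta\|T\|\|f\|_2$. Since $\eta$ is arbitrarily small, the claim follows.

**Step 3: conclusion.** Apply Proposition 2 successively with $c=0,1,i$. Along a subsequence, $\min(|b_j-c|,4)$ tends to a constant $\gamma_c$ for each of these values of $c$. The first inequality in (4) gives $\gamma_c\le3$, so $|b_j-c|\to\gamma_c$. Since
$$2\operatorname{Re}z=|z|^2-|z-1|^2+1,\qquad2\operatorname{Im}z=|z|^2-|z-i|^2+1,$$
the sequence $b_j$ tends to a constant in measure on $Q_0$. This contradicts the second inequality in (4). ∎

## 4. Theorem B(1) and B(2) for class (I)

This section is a variant of the median method of [LOR, Hy]. We use the following consequence of [Hy, Proposition 2.2.1], which is stated for cubes in [LL, Proposition 1.1].

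*For every cube $Q$ there are a cube $\tilde Q\subset CQ$ of the same size, at positive distance from $Q$, and a number $\kappa$ with $|\kappa||Q|\ge c>0$, such that*
$$\int_{\tilde Q}|K(x,y)-\kappa|\,dx\le\tfrac1{20}|\kappa||Q|\qquad(y\in Q).\tag{7}$$

Fix $Q$, $0<\tau\le\frac12$, and a number $\omega$ with $0<\omega<\omega(b;Q,\tau)$.

**Claim.** There are an admissible set $E\subset Q$ with $|E|=c_k\tau|Q|$ and a set $F\subset\tilde Q$ with $|F|\ge|Q|/2$ such that, on $F\times E$,
$$(b(x)-b(y))^k=\alpha(x)\beta(y)(1+\theta(x,y)).$$
Here $\beta$ is positive and bounded, $|\theta|\le\frac14$, and $|\alpha(x)|\beta(y)\ge c_k\omega^k$.

*Proof of the claim.* Choose $\eta>0$ with $(1+\eta)^{2k}\le\frac54$. Let $r=\omega(b;\tilde Q,\frac12)$ and $R=\max(\omega,2r/\eta)$. Since $\eta R>r$, there is a $z_0$ with $|b-z_0|\le\eta R$ on at least half of $\tilde Q$.

Suppose first that $|\{y\in Q:|b-z_0|>R\}|>\tau|Q|$. Choose $E$ inside this set so that, on $E$, $b$ is bounded and $\arg(b-z_0)$ lies within $\eta$ of a fixed angle. Take $F=\{x\in\tilde Q:|b-z_0|\le\eta R\}$ and $\beta=|b-z_0|^k$. Then the claim holds with $\alpha$ a unimodular constant.

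Otherwise $R\ge\omega(b;Q,\tau)>\omega$, so $R=2r/\eta$. Also $|b-z_0|\le R$ on at least half of $Q$. Cover this disc by $C_k$ discs of radius $\eta r/2$. One of them, with centre $z$, contains the values of $b$ on a set $E\subset Q$ of the required measure. By the definition of $r$, the set $F=\{x\in\tilde Q:|b-z|>r/2\}$ has measure greater than $|Q|/2$. Take $\alpha=(b-z)^k$ and $\beta=1$, and note that $r/2\ge\eta\omega/4$. ∎

By (7) and Chebyshev's inequality,
$$\int_E|K(x,y)-\kappa|\beta(y)\,dy\le\tfrac15|\kappa|\int_E\beta$$
for all $x\in\tilde Q$ outside a set of measure at most $|Q|/4$. So, on a subset of $F$ of measure at least $|Q|/4$,
$$|T_b^k1_E(x)|\ge\big(\tfrac34-\tfrac54\cdot\tfrac15\big)|\alpha(x)||\kappa|\int_E\beta\ge c\,\tau\omega^k.\tag{8}$$
Now (W), with $B=1$, gives
$$1\le4\tau\,\Phi\Big(\frac{C}{\tau\omega^k}\Big).$$

Taking $\tau=\tau_0$ and using $\Phi(0+)=0$, we get $\omega_b(\tau_0)\le C'$. By Lemma 1, this proves B(1).

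If $\Phi(t)=t\varphi(t)$, the inequality reads $\omega^k\le4C\varphi(C/(\tau\omega^k))$. Considering separately $\omega^k\le C$ and $\omega^k>C$, we get $\omega_b(\tau)^k\le4C\varphi(1/\tau)$. Lemma 1 then gives $N_b(p)^k\le C'\varphi(e^p)$ for $p\ge p_0$. For smaller $p$, use $N_b(p)\le N_b(p_0)$. ∎

## 5. Theorem B(2) for class (II)

Now the kernel may be singular, so (7) is not available. We use a random walk whose steps are distributed according to $|K|$. We show that $b$ changes little along the walk, and that the walk forgets its starting point.

Let $S=\{\rho=1\}$. In the coordinates $v=\delta_{e^s}\theta$, with $(s,\theta)\in\mathbb R\times S$, the measure $K$ is invariant under translations in $s$. So $dK=ds\,d\sigma(\theta)$ for a complex measure $\sigma$ on $S$.

Multiplying $T$ and $b$ by constants, assume that $|\sigma|(S)=1$ and $B=1$. By Theorem A, $\|b\|_{\mathrm{BMO}}\le C$. Write $\mu=|K|$ and $dK=\zeta\,d\mu$, where $\zeta$ is unimodular and $\delta_t$-invariant.

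### 5.1. One step

Let $V_H=\delta_{e^s}\theta$, where $s$ is uniform on $[H,2H]$ and $\theta$ is independent with law $|\sigma|$. Averaging over this many scales compensates for the logarithmic loss in passing from weak $L^1$ to $L^1$.

**Lemma 4.** *Let $0<\varepsilon<1$ and $M=d+2$. There is a $C_1$ with the following property. For $H\ge C_1$, put $\Lambda_H=C_1\varphi(e^{C_1H})^{1/k}$ and*
$$\mathcal B_H=\big\{y:\ \mathbb P\big(|b(y+V_H)-b(y)|>\Lambda_H\big)>\varepsilon\big\}.$$
*Then $|\mathcal B_H\cap Q|\le e^{-MH}$ for every translate $Q$ of $Q_0$.*

*Proof.* Suppose that this fails. We may take $Q=Q_0$, and we write $\Lambda=\Lambda_H$. The constants $C$ below do not depend on $C_1$, which is taken large.

By Chebyshev's inequality, $|b-b_{Q_0}|\le Ce^{MH}$ on at least half of $\mathcal B_H\cap Q_0$. Cover this disc by $Ce^{2MH}$ unit discs. We obtain $z\in\mathbb C$ and a Borel set $E\subset\mathcal B_H\cap Q_0$ with
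$$|E|\ge e^{-4MH},\qquad|b-z|\le1\text{ on }E.$$

For $i=0,1,2$, let $\mathcal R_i=\{e^H-i\le\rho\le e^{2H}+i\}$. The law of $V_H$ is $H^{-1}\mu|_{\mathcal R_0}$, and $\mu(\mathcal R_2)\le2H$. Let $F=\{x\in\mathcal R_1:|b(x)-z|>\Lambda-1\}$. For $x\in F$, put
$$h(x)=\int1_E(x-v)\,d\mu(v),\qquad G(x)=\frac{|T_b^k1_E(x)|}{|b(x)-z|^k}.$$
Only $v\in\mathcal R_2$ contribute to $h$, so $h\le2H$. Since $E\subset\mathcal B_H$, Fubini's theorem gives $\int_Fh\ge\varepsilon H|E|$.

Let $\varepsilon'=\varepsilon/12$. If $C_1$ is large, then for a.e. $x\in F$,
$$G(x)=\Big|\int(1+q(x,v))\,\zeta(v)1_E(x-v)\,d\mu(v)\Big|\qquad\text{with }|q|\le\varepsilon'.$$
In particular, $G\le4H$.

Choose a continuous $\delta_t$-invariant function $\zeta_0$ on $\mathbb R^n\setminus\{0\}$ with $|\zeta_0|\le1$ and $\int_S|\zeta-\zeta_0|\,d|\sigma|\le\varepsilon'$. For large $H$, uniform continuity and homogeneity give $|\zeta_0(x)-\zeta_0(v)|\le\varepsilon'$ whenever $v\in\mathcal R_2$ and $\rho(x-v)\le1$. Multiply the integral above by $\overline{\zeta_0(x)}$ and take the real part. This gives
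$$G(x)\ge h(x)-\int\big(2\varepsilon'+|\zeta(v)-\zeta_0(v)|\big)1_E(x-v)\,d\mu(v).$$
Integrating over $F$, we get
$$\int_FG\ge(\varepsilon-6\varepsilon')H|E|=\tfrac12\varepsilon H|E|.\tag{9}$$

On the other hand, let $t_0=e^{-(4M+2d)H}$. Since $|F|\le Ce^{2dH}$, we have $t_0|F|\le C|E|$. For $C_1\ge4M+2d$, (W) gives
$$\int_FG\le t_0|F|+\int_{t_0}^{4H}\frac{\varphi(1/t_0)|E|}{t(\Lambda-1)^k}\,dt\le C|E|+C\,C_1^{-k}H|E|.$$
Since $H\ge C_1$, this contradicts (9) when $C_1$ is large. ∎

### 5.2. The walk forgets its starting point

By (2), $\Sigma$ contains a basis $v_1,\dots,v_n$. Group the coordinates according to the value of $a_r$. By the Laplace expansion of the determinant, we can order this basis so that the block-diagonal matrix $(v_{i,r}1_{a_r=a_i})_{r,i}$ is invertible.

Dilating $v_i$ only rescales the $i$-th column of this matrix. So there are relatively open sets $O_i\subset S$, with $|\sigma|(O_i)>0$, such that the matrices
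$$(a_r\theta_{i,r}1_{a_r=a_i})_{r,i},\qquad\theta_i\in O_i,\tag{10}$$
have uniformly bounded inverses.

Let $J$ be large and put $H_i=4^iJ$. Let $X_i=\delta_{e^{s_i}}\theta_i$, $1\le i\le n$, be independent, where $X_i$ has the law of $V_{H_i}$ conditioned on $\theta\in O_i$. Put $X=X_1+\dots+X_n$. Separated scales are also used in [LZ] to make the diagonal of a Jacobian dominant.

**Lemma 5.** *For large $J$, all $z\in Q_0$ and all Borel sets $A$,*
$$|\mathbb P(z+X\in A)-\mathbb P(X\in A)|\le Ce^{-J}.$$

*Proof.* Condition on the $\theta_i$. Then $X=\Psi(s)$, where $s$ is uniform on the box $\prod_i[H_i,2H_i]$, and $(\Psi')_{ri}=a_r\theta_{i,r}e^{a_rs_i}$.

Define $\beta_1=0$ and $\beta_{r+1}=\beta_r+3H_r(a_{r+1}-a_r)$, and let $\ell_r(t)=a_rt-\beta_r$. Then
$$\ell_{r+1}(t)-\ell_r(t)=(a_{r+1}-a_r)(t-3H_r).$$
We have $s_i-3H_r\ge J$ for $r<i$, and $s_i-3H_r\le-J$ for $r\ge i$. Hence
$$\ell_r(s_i)-\ell_i(s_i)\le-J|a_r-a_i|,$$
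with equality when $a_r=a_i$. In particular, $\ell_i(s_i)\ge\ell_1(s_i)\ge J$.

Now factor
$$\Psi'=\operatorname{diag}(e^{\beta_r})\,\mathcal M\,\operatorname{diag}(e^{\ell_i(s_i)}),\qquad\mathcal M_{ri}=a_r\theta_{i,r}e^{\ell_r(s_i)-\ell_i(s_i)}.$$
As $J\to\infty$, $\mathcal M$ tends uniformly to the matrix (10), and its first derivatives in $s$ stay bounded. The numbers $\beta_r\ge0$ do not depend on $s$. So $(\Psi')^{-1}$ and its first derivatives are $O(e^{-J})$.

For $g\in C_c^\infty$ we have $(z\cdot\nabla g)\circ\Psi=((\Psi')^{-1}z)\cdot\nabla(g\circ\Psi)$. Integrate by parts over the box, whose sides have length at least $1$. Including the boundary terms, we get
$$|\mathbb E\,(z\cdot\nabla g)(X)|\le Ce^{-J}\|g\|_\infty.$$
Apply this to $g(\cdot+tz)$ and integrate over $0\le t\le1$. It follows that the laws of $z+X$ and $X$ differ by at most $Ce^{-J}$ in total variation. ∎

### 5.3. Conclusion

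Apply Lemma 4 with $\varepsilon=\min_i|\sigma|(O_i)/(10n)$, and put $\Lambda=\Lambda_{H_n}$. Let $E\subset Q_0$ be any Borel set with $|E|\ge e^{-J}$. Let $Y_0$ be uniform on $E$ and independent of the $X_i$, and put $Y_i=Y_{i-1}+X_i$.

The variable $Y_{i-1}$ has density at most $e^J$. For large $J$ it takes values in $\{\rho<e^{H_i}\}$, which is covered by $Ce^{dH_i}$ translates of $Q_0$. By Lemma 4,
$$\mathbb P(Y_{i-1}\in\mathcal B_{H_i})\le Ce^{J-2H_i}.$$
Given $Y_{i-1}=y\notin\mathcal B_{H_i}$, the probability that $|b(Y_i)-b(y)|>\Lambda$ is at most $\varepsilon/|\sigma|(O_i)\le1/(10n)$. So, for large $J$,
$$\mathbb P\big(|b(Y_0+X)-b(Y_0)|\le n\Lambda\big)\ge\tfrac45.\tag{11}$$

Let $C_0=2\|b\|_{\mathrm{BMO}}$, and first take $E=\{y\in Q_0:|b-b_{Q_0}|\le C_0\}$. By (11) and Lemma 5,
$$\mathbb P\big(|b(X)-b_{Q_0}|\le C_0+n\Lambda\big)\ge\tfrac34.$$
If the set $\{y\in Q_0:|b-b_{Q_0}|>C_0+2n\Lambda\}$ had measure at least $e^{-J}$, we could take it as $E$. The complementary event would then also have probability at least $\frac34$, which is impossible. Hence $\omega(b;Q_0,e^{-J})\le C_0+2n\Lambda$.

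By invariance, the same bound holds for every cube. Lemma 1 now gives constants $J_0$ and $C_2\geq 1$ such that
$$N_b(J)^k\le C\varphi(e^{C_2J})\qquad(J\ge J_0).$$
For $p\ge C_2J_0$, take $J=p/C_2$ and use the doubling of $N_b$ to get $N_b(p)^k\le C\varphi(e^p)$. For smaller $p$, we have $N_b(p)\le CN_b(1)\le C$. ∎

## 6. Proof of Theorem B(3)

We follow the Calderón–Zygmund scheme of Pérez and Pradolini [PP]. The doubling of $N_b$ allows a general gauge.

We may assume that $[b]_\varphi=1$, so that $\|b\|_{\mathrm{BMO}}\le C$. Put
$$\psi(t)=1+N_b(\log(e+t)),\qquad\Phi_l(t)=t\psi(t)^l.$$
Lemma 1 gives $N_b(p)\le Cp^C$. It also gives, for each fixed $A\geq1$,
$$\psi(t)^k\le C\varphi(t),\qquad\psi(t)^k\le C(1+t),\qquad\psi(A(1+t)^2)\le C_A\psi(t).\tag{12}$$
In particular, each $\Phi_l$ is doubling.

We first show that, for $0\le j<l\le k$, every cube $Q$ and every $h\ge0$,
$$\int_Q\Phi_j(\beta^{l-j}h)\le C|Q|+C\int_Q\Phi_l(h),\qquad\text{where }\beta=|b-b_Q|.\tag{13}$$
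Where $\beta\le e^6\psi(h)$, the integrand on the left is at most $C\Phi_l(h)$, by (12). Split the rest of $Q$ into the sets $Z_\nu$, $\nu=1,2,\dots$, on which $\nu\le\log(e+h)<\nu+1$.

On $Z_\nu$ we have $\beta>e^6N_b(\nu)$, so $|Z_\nu|\le e^{-6\nu}|Q|$. The integrand there is at most $Ce^{2\nu}(1+\beta)^{2k}$. By the Cauchy–Schwarz inequality, $Z_\nu$ contributes at most $Ce^{-\nu}|Q|$. Summing over $\nu$ proves (13).

Let $\mathcal F$ be the class of compactly supported functions that lie in every $L^q$, $q<\infty$. We prove by induction on $l\le k$ that
$$|\{|T_b^lf|>1\}|\le C\int\Phi_l(|f|)\qquad(f\in\mathcal F).\tag{14}$$
For $l=0$ this is the weak type $(1,1)$ of $T$.

Let $l\ge1$, and let $f=g+\sum h_i$ be the Calderón–Zygmund decomposition at height $1$, with cubes $Q_i$. Put
$$f_j=\sum_i(b-b_{Q_i})^{l-j}h_i\qquad(0\le j\le l).$$
These series converge in every $L^q$, $q<\infty$, and $f_j\in\mathcal F$. Each $T_b^j$ is bounded on $L^2$ [CRW]. Expanding
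$$(b(x)-b_{Q_i})^l=\big((b(x)-b(y))+(b(y)-b_{Q_i})\big)^l$$
therefore gives
$$T_b^lf=T_b^lg+\sum_i(b-b_{Q_i})^lTh_i-\sum_{j<l}\binom ljT_b^jf_j.$$

For the first term, $\|T_b^lg\|_2^2\le C\|f\|_1$.

For the second term, discard the cubes $Q_i^*=4\sqrt n\,Q_i$, whose total measure is at most $C\|f\|_1$. Since $\int h_i=0$, the smoothness of the kernel gives
$$\int_{(Q_i^*)^c}|b-b_{Q_i}|^l|Th_i|\le C\|h_i\|_1\sum_{\nu\ge1}2^{-\nu\gamma}\nu^l\le C\|h_i\|_1.$$

For the remaining terms, use the induction hypothesis. By (13) and the bound $|h_i|\le|f|+2^n$,
$$\int\Phi_j(|f_j|)\le C\sum_i\Big(|Q_i|+\int_{Q_i}\Phi_l(|f|)\Big)\le C\int\Phi_l(|f|).$$

This proves (14). Apply (14) with $l=k$ to $f/\lambda$, and use $C\Phi_k(t)\le C'\Phi(t)\le\Phi(C't)$. ∎

## 7. Weights

Theorems A and B(1) remain true if Lebesgue measure on both sides of (W) is replaced by a weight $w$ such that, for some $C,\gamma>0$,
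$$|G|/|Q|\le C\,(w(G)/w(Q))^{\gamma}\qquad\text{for all cubes $Q$ and measurable }G\subset Q.\tag{15}$$
Every $A_\infty$ weight satisfies (15). The constants in the conclusions then also depend on those in (15).

For Theorem A, the proof of Lemma 3 works unchanged for $w\,dx$. The rescaled weights in Section 3.3 satisfy (15) with the same constants. So (5) still holds, and (W) is used there only through (5).

For Theorem B(1), the set on which (8) holds has Lebesgue measure at least $|Q|/4$ and lies in $CQ$. By (15), its weight is at least $c\,w(CQ)\ge c\,w(E)$. With $\tau=\tau_0$, the weighted form of (W) gives $c\le\Phi(C/\omega^k)$. This bounds $\omega_b(\tau_0)$, and Lemma 1 applies.
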